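\documentclass[a4paper, reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[The sky curvature as a complete invariant]{The sky curvature: A complete conformal invariant for generic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bautista, Ibort and Lafuente attached to the light rays of a spacetime a conformal arc parameter $s$ and a sky curvature, and asked in what sense these invariants characterise the conformal class. It is shown that, for generic spacetimes of any dimension $m\geq 4$, the trace $\rho$ of the sky curvature is already a complete invariant. The set of functions $\rho(s)$ determines the manifold and its conformal structure, even when it is not known which ray carries which function or which rays meet. Locally these functions solve a single ordinary differential equation of order $2m-2$, and this equation determines the conformal structure. The local statement also holds for generic vacuum metrics. Genericity cannot be dropped: the exterior Schwarzschild spacetime has the same sky curvatures as an explicit pp-wave to which it is nowhere conformal.
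\end{abstract}

\maketitle

The conformal structure of a spacetime $M$ can be recovered from its light rays once it is known which of them pass through a common event, that is, once the skies are given. This is the content of Low's reconstruction theorem, in the form proved in \cite{Ba14}. It suggests looking for conformal invariants carried by the rays themselves. In \cite{Ba22}, Bautista, Ibort and Lafuente constructed a conformal arc parameter $s$ along light rays and an endomorphism $C$, the sky curvature, and computed them for Schwarzschild spacetime. They left open in what sense such invariants characterise the conformal class.

For a single ray the situation is now well understood. Building on the work of Agrachev and Zelenko \cite{Ag02}, the same authors classified Jacobi curves, such as the curve of tangent spaces to the skies along a ray, by a finite family of curvatures \cite{Ba25}. The Jacobi curve encodes the Penrose limit \cite{Pe76} along the ray. Holland and Sparling described the conformal isometries of these plane waves \cite{HS24}, and assembled the limits along all rays into a bundle attached to the spacetime through the incidence relation \cite{HS26}. Tod studied the spacetimes all of whose Penrose limits are diagonalisable \cite{To19}. These works do not address whether the invariants of the individual rays determine how the rays fit together, and we know of no earlier result that does.

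The present paper proves that generically they do, and that the scalar $\rho=\tr C$ is enough. Let $\mathcal{P}(M)$ be the set of all functions $\rho(s)$ that occur along light rays of $M$. It is a bare set of real functions of one variable. In any dimension $m\geq4$ the following will be shown.
\begin{enumerate}
\item Two generic spacetimes with the same set $\mathcal{P}$ are conformally diffeomorphic. If only one is generic, and the sky curvature of the other is defined somewhere on each sky, then the other is a conformal covering of it (Theorems \ref{thm:generic} and \ref{thm:global}).
\item In a generic spacetime, and also in a generic local solution of the vacuum equations, $\rho$ satisfies locally an equation $\rho^{(2m-2)}=\mathcal{F}(\rho,\ldots,\rho^{(2m-3)})$ and none of lower order. This equation determines the local conformal structure among all spacetimes (Theorem \ref{thm:ode}).
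\end{enumerate}
In dimension four it will also be shown that Schwarzschild spacetime is not determined by its sky curvature, nor even by all its Jacobi curves (Theorem \ref{thm:twin}).

The main idea is that the skies can be recognised from the data. On a sky, $\rho$ and a fixed number of its derivatives are algebraic functions depending on finitely many parameters. Along a curve whose base point moves across the light ray, their Taylor coefficients can be varied freely by superposing weak plane waves on the metric. Hence in a generic spacetime no such curve imitates a curve in a sky of any spacetime.

Three ingredients are borrowed. Counting codimensions in jet spaces of metrics is a known method; see \cite{La17} and, closest to its use here, Lytchak and Petrunin \cite{LP22}. Separating orbits by finitely many derivatives of one function is the idea behind the theorems of Takens and Aeyels \cite{Ta81,Ae81}. Using the relations among invariants as data is Cartan's method of classifying manifolds \cite{Ol95}.

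Sect.~\ref{sec:skies} recalls the sky curvature and fixes the notation. The generic conditions are defined and established in Sect.~\ref{sec:generic}, and the completeness theorems are proved in Sect.~\ref{sec:complete}. Sect.~\ref{sec:procedure} turns the proof into a reconstruction procedure, and Sect.~\ref{sec:schw} treats Schwarzschild spacetime.

\section{The bundle of skies and its curvature}\label{sec:skies}

\subsection{The bundle of skies}
A spacetime will be a connected, second countable smooth manifold $M$ of fixed dimension $m\geq4$, with a time-oriented conformal class $\mathcal{C}$ of metrics of signature $(-+\cdots+)$. No causality condition is needed. Conformal maps are required to preserve the time orientation.

The bundle of skies $\pi\colon\Sk\to M$ consists of the future null half-lines $\alpha=[k]$. Its fibre $S(p)\cong\mathbb{S}^{m-2}$ is the sky of $p$, and we write
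\[
n=\dim\Sk=2m-2 .
\]
A conformal local diffeomorphism $\phi$ induces a map $\phi_*$ between bundles of skies. Objects belonging to a second spacetime $\tilde M$ will carry a tilde.

\subsection{The conformal arc and the sky curvature}
Fix $g\in\mathcal{C}$. For a null vector $k$, let $R_k$ be the self-adjoint operator $y\mapsto R(k,y)k$ on the Euclidean space $k^\perp/\R k$, called the screen. The Jacobi equation along a null geodesic $\gamma(t)$ is then $J''=R_{\dot\gamma}J$. Put
\[
W_k=R_k-\frac{\tr R_k}{m-2}\,\mathrm{Id},\qquad \zeta(k)=|\det W_k|^{1/(2m-4)} .
\]
The direction $[k]$ will be called \emph{admissible} if $\zeta(k)\neq0$. The admissible directions form an open set $\Sk^\circ\subset\Sk$. If $m=4$ and the Weyl tensor does not vanish at $p$, the only directions of $S(p)$ that are excluded are the principal null directions.

If $\hat t$ is an affine parameter of the same ray for another metric in $\mathcal{C}$, then $\hat R\,d\hat t^{\,2}=(R+\frac12\{\hat t,t\}\mathrm{Id})\,dt^2$, where $\{\,,\}$ is the Schwarzian derivative. As shown in \cite{Ba22}, it follows that the conformal arc $ds=\zeta(\dot\gamma)\,dt$ and the sky curvature
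\begin{equation}\label{eq:C}
C=\frac1{\zeta^2}\left[R_{\dot\gamma}+\frac12\left(\lambda''-\frac12(\lambda')^2\right)\mathrm{Id}\right],\qquad \lambda(t)=\log\zeta(\dot\gamma(t)),
\end{equation}
are conformally invariant on $\Sk^\circ$.

Let $X=\zeta^{-1}d/dt$ be the vector field on $\Sk^\circ$ whose integral curves are the light rays parametrised by $s$, and let $\Phi^s$ be its flow. The projections to $M$ of arcs of integral curves will be called admissible segments. We define
\[
\rho=\tr C,\qquad \rho_i=X^i\rho\quad(i\geq0).
\]
Since $\lambda'=\tr(W^{-1}W')/(2m-4)$, Eq.~(\ref{eq:C}) and induction on $i$ give
\begin{equation}\label{eq:top}
\rho_i=\frac14\,\zeta^{-i-2}\,\tr\big(W^{-1}W^{(i+2)}\big)+\cdots .
\end{equation}
Here $W^{(j)}$ is the $j$th covariant derivative of $W_{\dot\gamma}$ with respect to $t$, and the omitted terms involve derivatives of $g$ of order at most $i+3$. Thus $\rho_i$ depends on the $(i+4)$-jet of $g$.

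\subsection{Curvature profiles}
For $\alpha\in\Sk^\circ$, let $I_\alpha\ni0$ be the maximal interval on which $\Phi^s(\alpha)$ is defined. The \emph{profile} of $\alpha$ is the function
\[
P_\alpha\colon I_\alpha\to\R,\qquad P_\alpha(s)=\rho(\Phi^s(\alpha)).
\]
Its derivatives at $0$ are the numbers $\rho_i(\alpha)$. We put $\mathcal{P}(M)=\{P_\alpha\mid\alpha\in\Sk^\circ\}$, regarded as an unindexed set.

\subsection{Two distributions}
On $\Sk^\circ$ consider the distributions $\V=\ker d\pi$ and $\D=\V\oplus\R X$. A vector $Y$ at $[k]$ belongs to $\D$ exactly when $d\pi(Y)\in\R k$. The bracket of sections of $\D$, taken modulo $\D$, is tensorial. The next lemma is of a kind familiar in the geometry of cone structures (compare \cite{Ma18}).

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item[(a)] If $Y$ is a section of $\V$ and $[X,Y]_\alpha\in\D$, then $Y_\alpha=0$.
\item[(b)] A vector $Y\in\D_\alpha$ lies in $\V_\alpha$ if and only if the map $Z\mapsto[Y,Z]\bmod\D$ on $\D_\alpha$ has rank at most one.
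\item[(c)] Let $F$ be a diffeomorphism from an open subset of $\tilde\Sk^\circ$ onto an open subset of $\Sk^\circ$, with $F_*\tilde X=X$ and $F_*\tilde\D=\D$. Then locally $F=\phi_*$, where $\phi$ is a conformal diffeomorphism between open subsets of $\tilde M$ and $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $d\pi(X)=k/\zeta$, so that in bundle coordinates $d\pi[X,Y]=-Y(k/\zeta)$. The sky is immersed in the projective space of $T_pM$, so this vector is proportional to $k$ only if $Y_\alpha=0$.

(b) If $Y\in\V_\alpha$, the map vanishes on the hyperplane $\V_\alpha$, because $\V$ is integrable. If $Y$ has a nonzero component along $X$, the map is injective on $\V_\alpha$ by (a), and its rank is at least $m-2\geq2$.

(c) By (b), $F_*\tilde\V=\V$. On a small product neighbourhood we therefore have $\pi\circ F=\phi\circ\tilde\pi$ for a diffeomorphism $\phi$. Applying this to $F_*\tilde X=X$ shows that $d\phi$ maps the half-line $\beta$ onto $F(\beta)$. So at each point the quadratic form $\phi^*g$ vanishes on an open part of the null cone of $\tilde g$, and by analyticity on all of it. Hence $\phi^*g$ is a multiple of $\tilde g$. The factor is positive because both forms are Lorentzian and $m>2$. Future null directions are mapped to future ones, so the time orientation is preserved.
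\end{proof}

\section{Generic spacetimes}\label{sec:generic}

\subsection{Jets of metrics}
Let $\J^r$ be the manifold of $r$-jets at $0\in\R^m$ of Lorentzian metrics for which $\partial_0$ is timelike. We declare $\partial_0$ to be future pointing. The Gram--Schmidt process turns the coordinate frame into an orthonormal frame $(e_0,\ldots,e_{m-1})$, and the formula $k=e_0+\sum_a\omega^ae_a$ gives coordinates $(x,\omega)\in\R^m\times\mathbb{S}^{m-2}$ on $\Sk$. In these coordinates $\rho_i$ is a fixed function of $\omega$ and of the $(i+4)$-jet of $g$ at $x$. It is built from rational operations and roots of positive quantities, so it is smooth and semialgebraic on its domain.

Three standard facts on semialgebraic sets will be used \cite{BCR}. A projection of such a set is semialgebraic and has no larger dimension. Its closure is semialgebraic and has the same dimension. It is a finite union of smooth submanifolds.

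For a constant $\Lambda$, let $\J^r_\Lambda\subset\J^r$ consist of the jets for which the $(r-2)$-jet of $\mathrm{Ric}-\Lambda g$ vanishes, with $\J^1_\Lambda=\J^1$. The equation $\mathrm{Ric}=\Lambda g$ is involutive in every dimension and signature (\cite{Ga82}, \cite[Theorem 1]{Kr10}). We use this in the following form. For $r\geq2$, the projection $\J^r_\Lambda\to\J^{r-1}_\Lambda$ is a surjective affine bundle. Its fibres are modelled on the homogeneous polynomial solutions of degree $r$ of the equation $\mathrm{Ric}=0$ linearised at the constant metric $g(0)$. By the Cartan--K\"ahler theorem, every element of $\J^r_\Lambda$ is the jet of an analytic solution.

\subsection{Ordinary and separating spacetimes}
Put
\[
\nu=\dim\J^{3m}=\frac{m(m+1)}2\binom{4m}{m},\qquad N=3m+\nu .
\]

\begin{definition}
A vector $Y\in T\Sk^\circ$ is \emph{sky-like} if it is the initial velocity of a curve $c(\tau)$ such that
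\begin{equation}\label{eq:contact}
\rho_i(c(\tau))-\tilde\rho_i(\tilde c(\tau))=O(\tau^{\nu+1}),\qquad 0\leq i\leq3m-4,
\end{equation}
for some spacetime $\tilde M$ and some smooth curve $\tilde c$ in $\tilde\Sk^\circ$ that stays in a single sky. The curve $\tilde c$ may be constant.

A point $p\in M$ is \emph{exceptional} if $S(p)$ has no admissible direction, or if at some point of $S(p)$ there is a sky-like vector outside $\D$. A spacetime without exceptional points is \emph{ordinary}.

A spacetime is \emph{separating} if the profiles of distinct points of $\Sk^\circ$ have distinct germs at $s=0$.
\end{definition}

These notions are conformally invariant. Whether $p$ is exceptional depends only on the $N$-jet of $g$ at $p$. Two lemmas are needed to show that the conditions are generic.

\subsection{Perturbation by plane waves}
Fix a jet of a metric, a null vector $k$ at $0$, and a null covector $\xi$ with $\xi(k)=1$. The orthogonal complement $\Pi$ of $k$ and $\xi^\sharp$ is a copy of the screen. Given a trace-free self-adjoint operator $A$ on the screen, define
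\begin{equation}\label{eq:wave}
h_x(y,z)=\frac{\xi(x)^r}{r!}\,g_0(Ay_\Pi,z_\Pi),
\end{equation}
where $g_0=g(0)$ and $y_\Pi$ is the orthogonal projection of $y$ on $\Pi$. With respect to $g_0$, the tensor $h$ is trace-free, divergence-free and a solution of the wave equation. It therefore solves the linearised vacuum equations, and is tangent to the fibres of both $\J^r\to\J^{r-1}$ and $\J_\Lambda^r\to\J_\Lambda^{r-1}$.

The part of $g(R(k,y)k,z)$ that is linear in the second derivatives of the metric, evaluated on $h$, is
\begin{equation}\label{eq:lin}
\tfrac12\left[\partial_k^2h(y,z)+\partial_y\partial_zh(k,k)-\partial_k\partial_yh(k,z)-\partial_k\partial_zh(k,y)\right]=\tfrac12\,\partial_k^2h(y,z),
\end{equation}
because $h(k,\cdot)=0$.

\begin{lemma}\label{lem:free}
Fix integers $q,l\geq0$ and a curve $(x(\tau),\omega(\tau))$ with $x(0)=0$ and $\dot x(0)=v$. Consider the functions of the jet of $g$ given by
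\[
f_{ij}=\frac{d^j}{d\tau^j}\Big|_{\tau=0}\rho_i(x(\tau),\omega(\tau)),\qquad 0\leq i\leq q,\quad 0\leq j\leq l .
\]
Their differentials are linearly independent at every jet in $\J^{q+l+4}$ for which the null vector $k$ defined by $\omega(0)$ is admissible and $v\notin\R k$. The same holds on $\J_\Lambda^{q+l+4}$. If $l=0$, the condition on $v$ can be omitted.
\end{lemma}

\begin{proof}
The function $f_{ij}$ depends only on the $(i+j+4)$-jet. Suppose that $\sum c_{ij}\,df_{ij}=0$ is a nontrivial relation at some jet, and let $r$ be the largest value of $i+j+4$ with $c_{ij}\neq0$. The projections between jet spaces are submersions, so the relation holds on $\J^r$, respectively on $\J^r_\Lambda$.

Evaluate it on the tensor (\ref{eq:wave}) with $A=W_k$. The terms with $i+j+4<r$ give zero. If $i+j+4=r$, Eq.~(\ref{eq:top}) shows that derivatives of $g$ of order $r$ enter $f_{ij}$ only through $\partial_v^j\partial_k^{i+2}$ applied to the second-order part of the curvature. By (\ref{eq:wave}) and (\ref{eq:lin}), the variation of this term, as an operator on the screen, is $\frac12\xi(v)^jW_k$. Hence
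\[
df_{ij}(h)=\frac14\,\zeta^{-i-2}\,\tr\Big(W_k^{-1}\cdot\tfrac12\,\xi(v)^jW_k\Big)=\frac{m-2}8\,\zeta^{-i-2}\,\xi(v)^j .
\]
So $\xi(v)$ is a root of the nonzero polynomial $\sum_{i+j+4=r}c_{ij}\zeta^{-i-2}z^j$, for every null $\xi$ with $\xi(k)=1$. If $l=0$ this is already impossible.

In general, these covectors form a connected set, so $\xi(v)$ must be a constant $c$. They also span the dual space, and $\xi(v-ck)=0$ for all of them. Thus $v=ck$, contrary to the hypothesis.
\end{proof}

\subsection{Skies without admissible directions}

\begin{lemma}\label{lem:Z}
The set $\mathcal{Z}\subset\J^2$ of jets without admissible directions is closed and semialgebraic, and has codimension at least $m+1$. Its intersection with $\J^2_\Lambda$ has positive codimension in $\J_\Lambda^2$.
\end{lemma}

\begin{proof}
Only the codimensions need proof. Fix the $1$-jet. By changing the second derivatives we can add any algebraic curvature tensor $Q$ to the curvature at $0$. This adds to $W_k$ an operator $W_k(Q)$ that is linear in $Q$.

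It is enough to find null vectors $k_j$ and tensors $Q_j$, $1\leq j\leq m+1$, such that $W_{k_j}(Q_j)$ is invertible and $W_{k_i}(Q_j)=0$ for $i<j$. Indeed, the $Q_j$ are then independent. On each affine space $\{Q+\sum c_jQ_j\}$, the equations $\det W_{k_i}=0$ leave finitely many values of $c_1$, then finitely many of $c_2$, and so on, which gives the bound on the codimension.

For $j\leq5$ take $k_j=k(j)$, where $k(t)=(1+t^2)e_0+(1-t^2)e_1+2te_2$. Let $Q$ be a curvature tensor on $\mathrm{span}(e_0,e_1,e_2)$, extended by zero. Its operator on the screen of $k(t)$ is $\mathrm{diag}(-f(t),0,\ldots,0)$, with $f(t)=\mathrm{Ric}_Q(k(t),k(t))$. The trace-free part is zero if $f(t)=0$ and invertible otherwise. In dimension three the Ricci tensor is arbitrary, so $f$ can be any polynomial of degree at most four. Choose $Q_j$ with $f(t)=\prod_{i<j}(t-i)$.

For $6\leq j\leq m+1$ take $k_j=e_0+e_{j-3}$. Let $Q_j$ be the curvature of the product of the flat space $\mathrm{span}(e_0,\ldots,e_{j-4})$ with a unit sphere of dimension $m-j+3\geq2$. The earlier vectors $k_i$ lie in the flat factor, so $W_{k_i}(Q_j)=0$. On the screen of $k_j$ the eigenvalues are $0$ and $-1$, and both occur. Hence the trace-free part is invertible.

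Finally, adding $c\,h$ to a jet in $\J_\Lambda^2$, with $r=2$ and $A$ invertible in (\ref{eq:wave}), changes $W_k$ by $cA/2$. So $\det W_k$ is a nonzero polynomial on each fibre of $\J^2_\Lambda\to\J^1$.
\end{proof}

\subsection{The genericity theorem}
Fix a manifold $M$ and a vector field $T$ on it. Let $\mathcal{L}$ be the set of Lorentzian metrics for which $T$ is timelike, time-oriented by $T$. With the Whitney $C^\infty$ topology, $\mathcal{L}$ is a Baire space.

We use the Thom and multijet transversality theorems \cite[Ch.~II, Theorems 4.9 and 4.13]{GG73}, in their version for sections of a vector bundle. They imply that the jets of a residual set of metrics avoid any given countable family of submanifolds of codimension greater than $m$ in the jet bundle. The same holds for pairs of jets at distinct points when the codimension is greater than $2m$.

\begin{theorem}\label{thm:generic}
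\begin{enumerate}
\item[(a)] The ordinary metrics contain an open dense subset of $\mathcal{L}$.
\item[(b)] The metrics that are ordinary and separating form a residual subset of $\mathcal{L}$.
\item[(c)] For each $\Lambda$ there is a closed, nowhere dense semialgebraic subset of $\J^N_\Lambda$ such that every solution of $\mathrm{Ric}=\Lambda g$ whose $N$-jet at $p$ lies outside it is ordinary near $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apart from the $N$-jet of $g$, condition (\ref{eq:contact}) involves four auxiliary data:
\begin{itemize}
\item a jet $\tilde g\in\J^{3m}$;
\item the $\nu$-jet of a curve $\tilde\omega(\tau)$ in $\mathbb{S}^{m-2}$;
\item the $\nu$-jet of a curve $\omega(\tau)$ in $\mathbb{S}^{m-2}$;
\item the $\nu$-jet of a curve $x(\tau)$ in $\R^m$ with $x(0)=0$.
\end{itemize}
They form a semialgebraic manifold $\mathcal{B}$ of dimension
\[
\nu+2(m-2)(\nu+1)+m\nu=(3m-3)(\nu+1)-(m+1).
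\]
Consider the open subset of $\J^N\times\mathcal{B}$ on which both initial directions are admissible and $\dot x(0)\notin\R k$. There (\ref{eq:contact}) consists of $(3m-3)(\nu+1)$ semialgebraic equations, each of which equates some $f_{ij}$ to a function on $\mathcal{B}$. By Lemma~\ref{lem:free} their differentials are independent. Their solution set therefore has dimension at most $\dim\J^N-(m+1)$, and so has the closure of its projection to $\J^N$.

Together with Lemma~\ref{lem:Z}, this shows that the closure $\mathcal{E}$ of the set of exceptional jets is semialgebraic and has codimension at least $m+1$.

(a) Cover $M$ by countably many charts in which $T=\partial_0$. Being exceptional does not depend on the chart, so $\mathcal{E}$ defines a closed subset of the bundle of $N$-jets. The metrics whose jets avoid it form an open set, which is dense by Thom's theorem.

(b) Consider the pairs of jets in $\J^{4m}\times\J^{4m}$ that have admissible directions $\omega_1$, $\omega_2$ with equal values of $\rho_0,\ldots,\rho_{4m-4}$. By Lemma~\ref{lem:free} with $l=0$, these $4m-3$ equations are independent. Eliminating $\omega_1$ and $\omega_2$ leaves a semialgebraic set of codimension at least $4m-3-2(m-2)=2m+1$. By multijet transversality, for a residual set of metrics, admissible directions at distinct points have distinct germs of profiles.

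Such a metric is separating. Indeed, if two distinct directions $\alpha,\beta$ in one sky had the same germ, then so would $\Phi^s(\alpha)$ and $\Phi^s(\beta)$ for small $s\neq0$. But these have distinct base points, since $d\pi(X_\alpha)\neq d\pi(X_\beta)$. Intersecting with the set in (a) proves (b).

(c) Lemma~\ref{lem:free} allows the same dimension count on $\J^N_\Lambda\times\mathcal{B}$. With the last assertion of Lemma~\ref{lem:Z}, it shows that the exceptional jets in $\J^N_\Lambda$ have a semialgebraic closure of positive codimension. If the jet of a solution at $p$ lies outside this closed set, so do its jets at nearby points.
\end{proof}

In particular, ordinary separating metrics are dense among the stably causal ones, which form an open subset of $\mathcal{L}$. Concrete local examples also follow. The set $\mathcal{E}$ is defined over $\mathbb{Q}$ and has empty interior, so it lies in the zero set of a nonzero rational polynomial. Hence a metric is ordinary near $p$ if its Taylor coefficients at $p$ up to order $N$ are algebraically independent over $\mathbb{Q}$.

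\section{The sky curvature as a complete invariant}\label{sec:complete}

\subsection{Maps preserving the sky curvature}
In the first statement, the map $F$ is not assumed to respect skies or any contact structure.

\begin{theorem}\label{thm:local}
Let $M$ be ordinary and let $\tilde M$ be any spacetime. Let $F$ be a diffeomorphism from an open subset of $\tilde\Sk^\circ$ onto an open subset of $\Sk^\circ$ such that $F_*\tilde X=X$ and $\rho\circ F=\tilde\rho$. Then locally $F=\phi_*$, where $\phi$ is a conformal diffeomorphism between open subsets of $\tilde M$ and $M$.
\end{theorem}

\begin{proof}
The hypotheses give $\rho_i\circ F=\tilde\rho_i$ for all $i$. If $\tilde c$ is a curve in a sky of $\tilde M$, then $c=F\circ\tilde c$ satisfies (\ref{eq:contact}), so $\dot c(0)$ is sky-like. Since $M$ is ordinary, $\dot c(0)\in\D$. Thus $F_*\tilde\V\subset\D$, and therefore $F_*\tilde\D\subset\D$. The two distributions have the same rank, so Lemma~\ref{lem:D}(c) applies.
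\end{proof}

\subsection{The sky equation}
The map $F$ need not be given in advance, since it can be built from the invariants. Write $\sigma=(\rho_0,\ldots,\rho_{n-1})\colon\Sk^\circ\to\R^n$.

\begin{theorem}\label{thm:ode}
Let $M$ be ordinary.
\begin{enumerate}
\item[(a)] The map $\sigma$ is a local diffeomorphism on a dense open subset of $\Sk^\circ$. Near each point of this subset there is thus a unique smooth function $\mathcal{F}$ such that the \emph{sky equation}
\begin{equation}\label{eq:ode}
\frac{d^n\rho}{ds^n}=\mathcal{F}\Big(\rho,\frac{d\rho}{ds},\ldots,\frac{d^{n-1}\rho}{ds^{n-1}}\Big)
\end{equation}
holds along the light rays, and no such equation of lower order holds there.
\item[(b)] Let $\mathcal{U}\subset\Sk^\circ$ be open. Let $\tilde M$ be any spacetime such that every value of $(\rho_0,\ldots,\rho_n)$ on $\mathcal{U}$ is also a value of $(\tilde\rho_0,\ldots,\tilde\rho_n)$. Then each point of a dense open subset of $\pi(\mathcal{U})$ has a neighbourhood conformally diffeomorphic to an open subset of $\tilde M$.
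\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $d\rho_0\wedge\cdots\wedge d\rho_{n-1}$ vanishes on a nonempty open set. Let $q\leq n-1$ be the least integer for which $d\rho_0\wedge\cdots\wedge d\rho_q$ vanishes identically there. On a smaller open set, $\rho_0,\ldots,\rho_{q-1}$ have independent differentials and $\rho_q$ is a function of them. Applying $X$ repeatedly shows that every $\rho_i$ is a function of them.

The distribution $\mathcal{K}=\bigcap_{i<q}\ker d\rho_i$ is integrable and has rank $n-q\geq1$. All the $\rho_i$ are constant on its leaves. Its vectors are therefore sky-like, as one sees by taking $\tilde M=M$ and $\tilde c$ constant. Hence $\mathcal{K}\subset\D$.

For a section $Y$ of $\mathcal{K}$ we have $[X,Y]\rho_i=X(Y\rho_i)-Y\rho_{i+1}=0$, so $[X,Y]$ lies in $\mathcal{K}\subset\D$. By Lemma~\ref{lem:D}(a), the component of $Y$ in $\V$ vanishes. Thus $\mathcal{K}=\R X$ and $q=n-1\geq2$. But then $\rho_1=X\rho_0=0$, which contradicts the independence of $d\rho_0$ and $d\rho_1$.

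(b) The hypothesis passes to open subsets of $\mathcal{U}$, so it is enough to find one point with the stated property when $\mathcal{U}\neq\emptyset$. By (a) we may assume that $\sigma$ maps $\mathcal{U}$ diffeomorphically onto an open set $B\subset\R^n$, with $\rho_n=\mathcal{F}\circ\sigma$.

Cover the regular points of $\tilde\sigma$ by countably many compact sets $K_a$, each inside an open set $O_a$ on which $\tilde\sigma$ is a diffeomorphism onto its image. The sets
\[
B_a=\{b\in B\mid \tilde\sigma(\beta)=b\text{ and }\tilde\rho_n(\beta)=\mathcal{F}(b)\text{ for some }\beta\in K_a\}
\]
are closed in $B$. By hypothesis, $B$ is covered by them and by the critical values of $\tilde\sigma$. By Sard's theorem, the critical values form a countable union of compact null sets, hence a meagre set. By Baire's theorem, some $B_a$ contains an open ball $B'$.

On $O_a\cap\tilde\sigma^{-1}(B')$, the map $F=\sigma^{-1}\circ\tilde\sigma$ is a diffeomorphism onto an open subset of $\mathcal{U}$, and $\rho_i\circ F=\tilde\rho_i$ for $0\leq i\leq n$. In the coordinates $\sigma$ we have
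\begin{equation}\label{eq:X}
X=\rho_1\frac{\partial}{\partial\rho_0}+\cdots+\rho_{n-1}\frac{\partial}{\partial\rho_{n-2}}+\mathcal{F}\frac{\partial}{\partial\rho_{n-1}},
\end{equation}
and $\tilde X$ has the same expression in the coordinates $\tilde\sigma$. So $F_*\tilde X=X$, and Theorem~\ref{thm:local} applies.
\end{proof}

For $m=4$, a generic local conformal structure, vacuum or not, is thus encoded in one scalar equation of order six.

\subsection{The global theorem}
We first record a local construction. Suppose that $S(p)$ contains an admissible direction. Admissibility is an open condition, so $S(p)$ contains $m$ linearly independent admissible directions. Extend each of them to a section of $\Sk^\circ$ over a small hypersurface transverse to it, and then along the flow of $X$. Projecting $X$ gives vector fields $Z_1,\ldots,Z_m$ near $p$, independent at $p$, whose integral curves are admissible segments parametrised by $s$. The composition of their flows,
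\begin{equation}\label{eq:theta}
\theta(s_1,\ldots,s_m)=e^{s_mZ_m}\circ\cdots\circ e^{s_1Z_1}(p),
\end{equation}
maps a small cube $\Delta$ diffeomorphically onto a neighbourhood $U$ of $p$.

Consequently, if every sky of a spacetime contains an admissible direction, then by connectedness any two points are joined by a finite chain of admissible segments, each traversed in either sense.

\begin{theorem}\label{thm:global}
Let $M$ be ordinary and separating. Let $\tilde M$ be any spacetime in which every sky contains an admissible direction. Then $\mathcal{P}(\tilde M)=\mathcal{P}(M)$ if and only if there is a conformal covering map $\phi\colon\tilde M\to M$. The map $\phi$ is unique, and it is a diffeomorphism if $\tilde M$ is separating too.
\end{theorem}

For $m=4$, the hypothesis on $\tilde M$ says that its Weyl tensor has no zeros.

\begin{proof}
A conformal covering induces a covering $\tilde\Sk^\circ\to\Sk^\circ$ that preserves $X$ and $\rho$. Integral curves lift, so the two sets of profiles agree.

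Conversely, assume that they agree. Since $M$ is separating, there is a unique map $F\colon\tilde\Sk^\circ\to\Sk^\circ$ with $P_{F(\beta)}=\tilde P_\beta$, and it is surjective. The flows act on profiles by translation, so
\begin{equation}\label{eq:flow}
I_{F(\beta)}=\tilde I_\beta,\qquad F(\tilde\Phi^s(\beta))=\Phi^s(F(\beta))\quad(s\in\tilde I_\beta).
\end{equation}
At this stage $F$ is not known to be continuous.

Let $\tilde M_0$ be the union of the domains of all conformal diffeomorphisms $\psi$ from open subsets of $\tilde M$ onto open subsets of $M$. It is nonempty by Theorem~\ref{thm:ode}(b). Each $\psi_*$ preserves germs of profiles, so separation gives $\psi_*=F$ on all admissible directions over the domain of $\psi$. The maps $\psi$ therefore agree on overlaps. They define a conformal local diffeomorphism $\phi\colon\tilde M_0\to M$ with $\phi_*=F$. This also proves uniqueness.

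Let $\beta$ be an admissible direction over $\tilde M_0$, and let $s\in\tilde I_\beta$. Near $\tilde\Phi^s(\beta)$, Eq.~(\ref{eq:flow}) gives
\[
F=\Phi^s\circ\phi_*\circ\tilde\Phi^{-s}.
\]
This is a local diffeomorphism preserving $X$ and $\rho$. By Theorem~\ref{thm:local}, the base point of $\tilde\Phi^s(\beta)$ lies in $\tilde M_0$. So no admissible segment leaves $\tilde M_0$, and hence $\tilde M_0=\tilde M$. The map $\phi$ is surjective because $F$ is.

Fix $p\in M$ and take $Z_a$, $\Delta$, $U$ as in (\ref{eq:theta}). By (\ref{eq:flow}), an admissible segment starting at $\phi(\tilde p)$ lifts in its entirety to one starting at $\tilde p$. The flows of the fields $\phi^*Z_a$ thus exist for as long as those of the $Z_a$. Composing them as in (\ref{eq:theta}) gives a smooth map
\[
\Theta\colon\phi^{-1}(p)\times\Delta\to\phi^{-1}(U),\qquad \phi(\Theta(\tilde p,s_1,\ldots,s_m))=\theta(s_1,\ldots,s_m).
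\]
Running the flows backwards gives a smooth inverse of $\Theta$. So $U$ is evenly covered, and $\phi$ is a covering.

Finally, if $\tilde M$ is separating then $F=\phi_*$ is injective, and so is $\phi$.
\end{proof}

The Penrose limit along a null geodesic $\gamma$ is the plane wave whose rays transverse to the wave fronts all have the Jacobi operator $R_{\dot\gamma}(t)$ \cite{Pe76,BBOP}. Hence $\mathcal{P}(M)$ is the union of the sets of profiles of the Penrose limits of $M$. By Theorem~\ref{thm:global}, two ordinary separating spacetimes are conformally diffeomorphic as soon as they have the same set of conformal classes of Penrose limits.

\section{A procedure to recover the conformal class}\label{sec:procedure}

The proofs give an explicit, though computationally very expensive, reconstruction.

\medskip
\textbf{Data.} The function $\mathcal{F}$ in the sky equation (\ref{eq:ode}) of an ordinary spacetime, on an open set $B\subset\R^n$.

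\medskip
\textbf{Procedure.}
\begin{enumerate}
\item Form the vector field $X$ on $B$ by Eq.~(\ref{eq:X}), and compute $\rho_i=X^i\rho_0$ for $i\leq3m-4$.
\item Find the sky-like vectors. Eliminating the auxiliary data from (\ref{eq:contact}) turns this into a semialgebraic condition on the vector and a finite jet of $\mathcal{F}$.
\item Take the span of $X$ and the sky-like vectors. This is $\D$, because every vector of $\V$ is sky-like and every sky-like vector lies in $\D$.
\item Obtain $\V$ from $\D$ by Lemma~\ref{lem:D}(b). The local space of leaves of $\V$ is an open subset of $M$.
\item Project $X$ from all the points of a leaf. The linear equations $g(d\pi X,d\pi X)=0$ determine $g$, up to a factor, at the corresponding event.
\end{enumerate}

\section{Schwarzschild's spacetime}\label{sec:schw}

A point $p$ at which a conformal Killing field does not vanish is exceptional. Indeed, if $S(p)$ has admissible directions, choose one not parallel to the field and transport it by the flow of the field. All the $\rho_i$ are constant along the resulting curve, so its velocity is sky-like, and it is not in $\D$. Thus Sect.~\ref{sec:complete} does not apply to Schwarzschild spacetime. We now show that its conclusions actually fail there.

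\subsection{Static spherical metrics and pp-waves}
Let $H>0$ be a smooth function on an open interval $I$, with $H''\neq2$ everywhere. Consider
\begin{align*}
g_H&=-H(x)\,dt^2+\frac{dx^2}{H(x)}+d\Omega^2 &&\text{on }\R\times I\times\mathbb{S}^2,\\
\tilde g_H&=-2\,du\,dw-\big(H(x)+y^2\big)\,du^2+dx^2+dy^2 &&\text{on }\R^2\times I\times\R,
\end{align*}
time-oriented by $\partial_t$ and $\partial_u$. Every static spherically symmetric metric takes the first form, away from its centres, after division by the square of the area radius. The second metric is a pp-wave. It is the Eisenhart lift \cite{Ei28} of the orbit equation of the first, together with a harmonic oscillator.

\begin{theorem}\label{thm:twin}
The maximal admissible light rays of $g_H$ and those of $\tilde g_H$ carry the same set of Jacobi equations, written in suitable parallel orthonormal frames of the screen. Hence they have the same set of matrix-valued sky curvatures $C(s)$, and in particular the same set of profiles. However, no nonempty open subset of one spacetime is conformally diffeomorphic to an open subset of the other.
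\end{theorem}

\begin{proof}
The metric $g_H$ is the product of a Lorentzian surface of curvature $-H''/2$ with the unit sphere. For the two radial null directions, $R_k=0$. Any other light ray can be parametrised as the product of a unit timelike geodesic and a unit speed great circle. The unit normals to these curves in the two factors form a parallel frame of the screen, and
\begin{equation}\label{eq:common}
\ddot x=-\tfrac12H'(x),\qquad R_{\dot\gamma}=\begin{pmatrix}-\frac12H''(x)&0\\0&-1\end{pmatrix}.
\end{equation}
Here $\dot t=E/H$, with $E=(\dot x^2+H)^{1/2}$ constant. So every initial value $(x,\dot x)\in I\times\R$ occurs, and the ray exists exactly as long as the solution $x$ does in $I$.

For $\tilde g_H$, the field $\partial_w$ is parallel, so $R_k=0$ in that direction. Any other light ray can be parametrised with $\dot u=1$. It then satisfies
\[
\ddot x=-\tfrac12H'(x),\qquad \ddot y=-y,
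\]
and $w$ is obtained by integrating the null condition. The vectors $\partial_x+\dot x\,\partial_w$ and $\partial_y+\dot y\,\partial_w$ form a parallel orthonormal frame of the screen. Linearising the equations for $x$ and $y$ gives the operator in (\ref{eq:common}). Again every initial value $(x,\dot x)$ occurs, and the ray exists exactly as long as $x$ does.

In both cases $W_{\dot\gamma}=\frac14(2-H'')\,\mathrm{diag}(1,-1)$ is invertible, so these rays are admissible throughout. Since $ds$ and $C$ are computed from $R_{\dot\gamma}$ alone, the first two assertions follow.

Each sky of $g_H$ has exactly two inadmissible directions, while each sky of $\tilde g_H$ has exactly one. This number is a local conformal invariant, which proves the last assertion.
\end{proof}

\subsection{The exterior Schwarzschild spacetime}
Let the mass be $\mu$ and put $x=\mu/r$. After division by $r^2$ and a rescaling of $t$, the exterior Schwarzschild metric is $g_H$ with $H=x^2-2x^3$ on $I=(0,\frac12)$. Here $2-H''=12x\neq0$. So Schwarzschild spacetime has the same sky curvatures as
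\[
\boxed{\tilde g=-2\,du\,dw-(x^2+y^2-2x^3)\,du^2+dx^2+dy^2,\qquad 0<x<\tfrac12 .}
\]
For both metrics $\zeta^2=3x$ and $\ddot x=3x^2-x$, and Eq.~(\ref{eq:C}) gives
\[
\boxed{C=\begin{pmatrix}\rho/2+1&0\\0&\rho/2-1\end{pmatrix},\qquad \rho=\frac52-\frac5{6x}-\frac{5\dot x^2}{24x^3}.}
\]
As a check, let $\chi=H/E^2$, the squared sine of the angle between the ray and the radial direction for a static observer. Then $\dot x^2=H(1/\chi-1)$, and
\[
\rho=\frac5{24\mu}\left(10\mu-3r-\frac{r-2\mu}{\chi}\right),
\]
which is the expression found in \cite{Ba22}.

\section{Conclusions and discussion}

The question raised in \cite{Ba22} has a positive answer for generic spacetimes of every dimension $m\geq4$. The trace of the sky curvature, as a function of the conformal arc, determines the skies, and with them the manifold and its conformal class. The principal directions and the further curvatures of \cite{Ba25}, which enter the classification of a single ray, are not needed once all the rays are considered together. Without a genericity condition the answer is negative, and Schwarzschild spacetime is itself a counterexample.

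Several problems remain open. Within the vacuum class only local genericity has been proved. The order $N$ at which ordinariness is tested is very large and surely not optimal, and a criterion of low order would make the result easier to apply to a given metric. Spacetimes with continuous symmetries are not covered; in particular, we do not know whether Kerr spacetime is determined by its profiles.

\end{document}
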